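\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Norms, duality, and de-completed cyclic homology}
\author{Claude}
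\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55P91, 14F30, 14F40}
\keywords{cyclic homology, de-completion, norm, Tate-valued Frobenius}

\begin{abstract}
Kaledin's polynomial periodic cyclic homology is a noncommutative form of derived de Rham cohomology before Hodge completion. Mao \cite{Mao} described it by genuine equivariant homotopy theory, and proved that for smooth and bounded DG-categories this de-completion, as well as its analogue over $\THH(\Z)$, changes nothing $p$-adically.

We derive both comparison theorems from one lemma: tensoring with the Hill--Hopkins--Ravenel norm of a perfect module is a right adjoint, and preserves Borel completeness.

We also give a short proof of Mao's noncommutative crystalline--de Rham comparison at all primes. It rests on the fact that the Tate-valued Frobenius sends $\zeta_p$ to $1$.
\end{abstract}

\maketitle

\section{Introduction}

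This article gives simpler proofs, at full strength, of the comparison theorems between de-completed and ordinary cyclic theories in \cite{Mao}, and of the crystalline--de Rham comparison obtained there as an application. We first recall the setting.

Periodic cyclic homology is computed by the product totalization of a double complex. Following a suggestion of Kontsevich, Kaledin \cite{Kal} studied the direct sum totalization. It is to periodic cyclic homology what derived de Rham cohomology is to its Hodge completion, so one expects the two to agree $p$-adically on smooth objects. Kaledin proved such a statement for his co-periodic cyclic homology over a field of positive characteristic. Mao replaced the explicit complexes by the following definition, which also makes sense for $\THH$.

\begin{definition}[\cite{Mao}]
Let $A$ be an $\mathbb{E}_\infty$-ring in cyclonic spectra. The $\infty$-category of $A$-modules is compactly generated by the objects $A\otimes(\T/C_m)_+$. The \emph{de-completion} of a functor on it is the left Kan extension of its restriction to compact objects. It maps to the original functor by the \emph{assembly map}. The de-completions of $(-)^{t\T}$, of $(-)^{h\T}$ and of the Borel completion $(-)^h$ are written $(-)^{\theta_A\T}$, $(-)^{\eta_A\T}$ and $(-)^{\eta_A}$.

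For a $t$-bounded animated ring $k$ and a dualizable presentable stable $k$-linear $\infty$-category $\cC$, put
\[
\HP^{\poly}(\cC/k)=(\THH(\cC)\otimes_{\THH(k)}\underline{k})^{\theta_{\underline{k}}\T},
\qquad
\TP^{\poly/k}(\cC)=\THH(\cC)^{\theta_{\THH(k)}\T},
\]
and define $\HC^{-,\poly}(\cC/k)$ with $\eta$ in place of $\theta$.
\end{definition}

Here $\underline{k}$ is the constant Tambara functor. We only use that it is a cyclonic $\mathbb{E}_\infty$-$\THH(k)$-algebra which refines the augmentation $\THH(k)\to k$.

The comparison theorem comes in two forms. A DG-category is called \emph{bounded} if the mapping complexes between its compact objects are $t$-bounded.

\begin{theorem}[{\cite[\S4]{Mao}}; Theorem~\ref{thm:HP}]\label{intro:A}
For a smooth and bounded DG-category $\cC$, the map $\HP^{\poly}(\cC/\Z)\to\HP(\cC/\Z)$ is a profinite equivalence.
\end{theorem}

As in \cite{Mao}, we prove this one prime at a time, for $p$-completely smooth algebras over any $t$-bounded animated ring. Of the two bounds on the Tor-amplitude assumed there, we need only the upper one. The second form is the one that \cite{Mao} calls the main comparison theorem.

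\begin{theorem}[{\cite[\S5]{Mao}}; Theorem~\ref{thm:THH}]\label{intro:B}
For a smooth $\mathbb{E}_1$-$\Z$-algebra $R$ of bounded Tor-amplitude, the map $\THH(R)^{\eta_{\THH(\Z)}}\to\THH(R)^h$ is a $p$-adic equivalence of cyclonic spectra.
\end{theorem}

The Hochschild--Kostant--Rosenberg and motivic filtrations, the perfectoid variant, and the extension of de-Nygaard-completed $\THH$ to $\Z$-linear categories are deduced from these two theorems in \cite{Mao}. We do not repeat those deductions.

Both Kaledin's and Mao's proofs go through Tate cohomology of $p$-th tensor powers and Hochschild homology with coefficients. For Theorem~\ref{intro:A}, Mao uses polygonic spectra and the exactness of Tate powers for two d\'evissages, first in bimodules and then in modules. He concludes by the finite global dimension of cohomological Mackey functors for cyclic groups. For Theorem~\ref{intro:B} both d\'evissages are repeated. That proof also needs an equivariant lift of B\"okstedt's class $\mu_1$ dividing $v_1$, and the vanishing of the higher proper Tate constructions of $\THH(\Z)$.

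None of these ingredients is used here. Both theorems follow once we know that $B\otimes_{\THH(k)}\THH(R)$ is Borel complete for a suitable Borel complete $B$. Write $N$ for the norm to $C_n$ and $R^e=R\otimes_kR^{\op}$. Edgewise subdivision gives
\[
B\otimes_{\THH(k)}\THH(R)\simeq(B\otimes_{Nk}NR)\otimes_{N(R^e)}NR .
\]
The key is the following consequence of duality.

\begin{lemma}[Lemma~\ref{lem:key}]
If $P$ is a perfect module over an $\mathbb{E}_1$-ring $E$, then $(-)\otimes_{NE}NP$ preserves Borel completeness.
\end{lemma}

Smoothness says that the lemma applies to the outer tensor product. For Theorem~\ref{intro:A} it handles the inner one too, because $R$ is a uniformly bounded filtered colimit of perfect $k$-modules. For Theorem~\ref{intro:B} the inner one is handled by the classical computation of $\THH(\Z)^{tC_p}$. The argument treats all groups $C_n$ at once.

We then turn to the application.

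\begin{theorem}[{\cite[\S6]{Mao}}; Theorem~\ref{thm:crys}]\label{intro:C}
For every prime $p$ there is an equivalence
\[
\TP^{\poly/\Fp}(\cC\otimes_\Z\Fp)^\wedge_p\simeq\HP^{\poly}(\cC/\Z)^\wedge_p
\]
of lax symmetric monoidal functors of the DG-category $\cC$.
\end{theorem}

For the completed theories and odd $p$, this is due to Petrov--Vologodsky \cite{PV}. Devalapurkar--Raksit \cite{DR} refined their result using the image of $J$, and their argument also yields Theorem~\ref{intro:C} for odd $p$. Mao's proof covers $p=2$. It compares truncated Hochschild and de Rham complexes as derived commutative algebras with circle action, and then uses the divided powers on $(p)$. Ours uses the relation $\zeta_p^p=1$ to factor the Tate-valued Frobenius of $\Z$ through $\Fp$, and then applies the universal property of $\THH$. We do not compare the resulting equivalence with the earlier ones.

\begin{remark}
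Several ingredients are borrowed. From \cite{Mao} we take the formulas in Lemmas~\ref{lem:eta} and~\ref{lem:theta}, the reduction modulo $p$, the idea of using Lazard's theorem, and the reduction of Theorem~\ref{intro:C} to Proposition~\ref{prop:equiv}. These are all proved below, so no result of \cite{Mao} is assumed. That external powers preserve dual pairs is familiar from the theory of traces \cite{MP,CLMPZ}. The induction in Lemma~\ref{lem:sums} follows the proof of Tsalidis' theorem in \cite{BBLR}. The effect of the Tate-valued Frobenius on strict units was exploited by Carmeli \cite{Car}. Adjoining $\zeta_p$ and descending along $\Fp^\times$ imitates the use of the $q$-de Rham prism in \cite{BL}.
\end{remark}

\begin{notation}
Tensor products are derived and gradings are homological. We write $X/p$ for the cofiber of $p$, so that $R/p=R\otimes_\Z\Fp$ for a $\Z$-algebra $R$. An $\mathbb{E}_1$-$k$-algebra $R$ is \emph{smooth} if it is a perfect $R^e$-module. We write $\Spt^{gG}$ for genuine $G$-spectra. Cyclonic spectra \cite{BG} are $\T$-spectra which are genuine for the finite subgroups. Their restrictions to the $\Spt^{gC_n}$ are jointly conservative, and commute with colimits, tensor products and Borel completion.
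\end{notation}

\section{Norms and Borel completeness}

Let $G=C_n$. In this section we prove the key lemma, and use it to pass from $\THH(R)$ to the norm of the underlying module of $R$ (Proposition~\ref{prop:reduction}).

A $G$-spectrum $X$ is \emph{Borel complete} if $X^H\to X^{hH}$ is an equivalence for all $H\subseteq G$. Equivalently, $\Map(Y,X)$ is contractible whenever the underlying spectrum of $Y$ is zero.

\begin{remark}\label{rem:closure}
By the second description, Borel complete $G$-spectra are closed under shifts, extensions, and tensoring with dualizable $G$-spectra. By the first, they are closed under filtered colimits whose underlying spectra are uniformly bounded above. Indeed, $(-)^H$ preserves all colimits, and $(-)^{hH}$ preserves these because $BH$ has finite skeleta.
\end{remark}

\begin{lemma}\label{lem:eta}
For a module $X$ over a cyclonic $\mathbb{E}_\infty$-ring $A$, the assembly map $X^{\eta_A}\to X^h$ is the natural map $X\otimes_AA^h\to X^h$. This map is a Borel completion.
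\end{lemma}

\begin{proof}
The natural map is an equivalence on underlying spectra, hence a Borel completion. Its source preserves colimits in $X$. It is an equivalence for $X=A\otimes(\T/C_m)_+$, because $\T/C_m$ is a finite $C_n$-complex for every $n$, so that $A^h\otimes(\T/C_m)_+$ is Borel complete.
\end{proof}

We use two standard facts about the norm $N\colon\Spt\to\Spt^{gG}$.

\begin{enumerate}
\item The functor $N$ is symmetric monoidal and preserves sifted colimits. It therefore preserves relative tensor products. The underlying spectrum of $NX$ is $X^{\otimes n}$, and $N\Sigma^\infty K\simeq\Sigma^\infty K^{\wedge n}$ for a pointed space $K$. See \cite[App.~A, B]{HHR} or \cite[\S9]{BH}.
\item Edgewise subdivision of the cyclic bar construction gives an equivalence of $G$-spectra
\begin{equation}\label{eq:sd}
\THH(R)\simeq NR^\tau\otimes_{N(R\otimes R^{\op})}NR,
\end{equation}
natural and symmetric monoidal in the $\mathbb{E}_1$-ring $R$. Here $NR^\tau$ is the bimodule $NR$ with one of its two actions twisted by the generator of $G$. See \cite[\S4]{ABG}.
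\end{enumerate}

\begin{lemma}\label{lem:key}
Let $E$ be an $\mathbb{E}_1$-ring, $P$ a perfect left $E$-module, and $L$ a right $NE$-module in $\Spt^{gG}$. If $L$ is Borel complete, so is $L\otimes_{NE}NP$.
\end{lemma}

\begin{proof}
Let $D$ be the right $E$-module dual to $P$. There are a coevaluation $\Sph\to D\otimes_EP$ and an evaluation $P\otimes D\to E$ satisfying the triangle identities. Since $N$ preserves relative tensor products, their norms exhibit $(-)\otimes_{NE}NP$ as right adjoint to $(-)\otimes ND$. Resolving $ND$ by its bar construction, we get
\[
\Map(Y,L\otimes_{NE}NP)\simeq\Map_{NE}(Y\otimes ND,L)\simeq\lim_{[q]\in\Delta}\Map(Y\otimes ND\otimes NE^{\otimes q},L).
\]
If the underlying spectrum of $Y$ is zero, every term on the right is contractible.
\end{proof}

For an $\mathbb{E}_\infty$-ring $k$, we regard $\THH(k)$ as an $Nk$-algebra through the first factor of \eqref{eq:sd}.

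\begin{proposition}\label{prop:reduction}
Let $k$ be an $\mathbb{E}_\infty$-ring, $R$ a smooth $\mathbb{E}_1$-$k$-algebra, and $B$ a $\THH(k)$-module in $\Spt^{gG}$. If $B\otimes_{Nk}NR$ is Borel complete, so is $B\otimes_{\THH(k)}\THH(R)$.
\end{proposition}

\begin{proof}
The action on the second factor of \eqref{eq:sd} factors through the ring $N(R^e)\simeq N(R\otimes R^{\op})\otimes_{N(k\otimes k)}Nk$. Hence
\begin{align*}
\THH(R)&\simeq\bigl(NR^\tau\otimes_{N(k\otimes k)}Nk\bigr)\otimes_{N(R^e)}NR\\
&\simeq\bigl(NR^\tau\otimes_{Nk^\tau}\THH(k)\bigr)\otimes_{N(R^e)}NR .
\end{align*}
These are equivalences of modules over $Nk^\tau\otimes_{N(k\otimes k)}Nk=\THH(k)$, which acts on the terms in parentheses. As $\tau$ only affects the bimodule structures, tensoring with $B$ gives
\[
B\otimes_{\THH(k)}\THH(R)\simeq L\otimes_{N(R^e)}NR,
\]
where $L$ is a right $N(R^e)$-module with underlying $G$-spectrum $B\otimes_{Nk}NR$. Apply Lemma~\ref{lem:key} with $E=R^e$ and $P=R$.
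\end{proof}

\section{Comparison over a bounded base}

In this section we prove Theorem~\ref{intro:A} in its general form. A module $V$ over a connective $\mathbb{E}_\infty$-ring $k$ has \emph{Tor-amplitude $\le b$} if $V\otimes_k(-)$ carries $D(k)_{\le0}$ into $D(k)_{\le b}$.

\begin{theorem}\label{thm:HP}
Let $R$ be an $\mathbb{E}_1$-algebra over a $t$-bounded animated ring $k$. The square
\[
\begin{array}{ccc}
\HC^{-,\poly}(R/k)&\longrightarrow&\HC^-(R/k)\\
\big\downarrow&&\big\downarrow\\
\HP^{\poly}(R/k)&\longrightarrow&\HP(R/k)
\end{array}
\]
is Cartesian. Suppose that, over $k/p$, the algebra $R/p$ is smooth and has Tor-amplitude $\le b$ for some $b$. Then the horizontal maps are $p$-adic equivalences.
\end{theorem}

This contains Theorem~\ref{intro:A}. Indeed, a smooth DG-category is the category of modules over a smooth algebra \cite[Prop.~11.3.2.4]{SAG}, and this algebra is $t$-bounded if the category is bounded.

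We need a known derived form of Lazard's theorem, whose proof we include.

\begin{lemma}\label{lem:lazard}
Over a connective $\mathbb{E}_\infty$-ring $k$, a module $V$ of Tor-amplitude $\le b$ is a filtered colimit of finite cell modules with cells of dimension $\le b$.
\end{lemma}

\begin{proof}
The module $V$ is the colimit of the filtered $\infty$-category of maps $P\to V$ with $P$ perfect. It suffices to factor each such map through a module of the stated kind, since these modules then span a filtered cofinal subcategory.

View the map as a class in $\pi_0(P^\vee\otimes_kV)$. Since $\pi_0((\tau_{<-b}P^\vee)\otimes_kV)=0$, the class lifts to $(\tau_{\ge-b}P^\vee)\otimes_kV$. Now $\tau_{\ge-b}P^\vee$ is a filtered colimit of finite cell modules $F$ with cells of dimension $\ge-b$, so the class lifts to some $F\otimes_kV$. This gives a factorization $P\to F^\vee\to V$.
\end{proof}

\begin{proposition}\label{prop:bounded}
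Let $k$ be a connective $\mathbb{E}_\infty$-ring, and $R$ a smooth $\mathbb{E}_1$-$k$-algebra of Tor-amplitude $\le b$. Let $B$ be a Borel complete $\THH(k)$-module in $\Spt^{gC_n}$ whose underlying spectrum lies in degrees $\le c$. Then $B\otimes_{\THH(k)}\THH(R)$ is Borel complete.
\end{proposition}

\begin{proof}
Write the $k$-module $R$ as a filtered colimit of modules $P_i$ as in Lemma~\ref{lem:lazard}. Each $B\otimes_{Nk}NP_i$ is Borel complete by Lemma~\ref{lem:key}. Its underlying spectrum $B\otimes_{k^{\otimes n}}P_i^{\otimes n}$ lies in degrees $\le c+nb$, because $P_i^{\otimes n}$ has $k^{\otimes n}$-cells of dimension $\le nb$. By Remark~\ref{rem:closure}, the colimit $B\otimes_{Nk}NR$ is Borel complete. Apply Proposition~\ref{prop:reduction}.
\end{proof}

It remains to translate this into a statement on Tate constructions. For a module $X$ over a cyclonic $\mathbb{E}_\infty$-ring $A$, put
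\[
X^\varphi=(X\otimes_AA^h)^{\Phi C_p}\simeq X^{\Phi C_p}\otimes_{A^{\Phi C_p}}A^{tC_p}\ \in\ \Spt^{B(\T/C_p)}.
\]
The map of Lemma~\ref{lem:eta} induces a map $X^\varphi\to X^{tC_p}$. It is an equivalence whenever $X\otimes_AA^h$ is Borel complete, and in particular when $X$ is compact.

\begin{lemma}\label{lem:theta}
Suppose that there is a Borel $\T$-equivariant $\mathbb{E}_\infty$-map $\Z\to A$, where $\T$ acts trivially on $\Z$. Then the $p$-completion of the assembly map $X^{\theta_A\T}\to X^{t\T}$ is
\[
(X^\varphi)^{h(\T/C_p)}\longrightarrow(X^{tC_p})^{h(\T/C_p)} .
\]
\end{lemma}

\begin{proof}
Recall that $\pi_*\Z^{t\T}=\Z[t^{\pm1}]$ and $\Z^{tC_p}\simeq\Z^{t\T}/p$. For $M\in D(\Z)^{B\T}$ we have, by \cite[Lem.~IV.4.12]{NS},
\[
M^{h\T}\otimes_{\Z^{h\T}}\Z\simeq M,\qquad M^{t\T}\otimes_{\Z^{t\T}}\Z^{tC_p}\simeq M^{tC_p}.
\]
Let $Y$ be a $\Z^{tC_p}$-module in $\Spt^{B(\T/C_p)}$. It is $p$-complete, and so is $Y^{h(\T/C_p)}$. The generator of $H^2(B(\T/C_p);\Z)$ pulls back to $pt$. So the first formula, applied to the circle $\T/C_p$, gives
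\[
Y^{h(\T/C_p)}\otimes_{\Z^{t\T}}\Z^{tC_p}\simeq Y .
\]
Taking $Y=X^{tC_p}$ and comparing with the second formula, we see that $X^{t\T}\to(X^{tC_p})^{h(\T/C_p)}$ is a $p$-completion. Taking $Y=X^\varphi$, we see that $X\mapsto(X^\varphi)^{h(\T/C_p)}$ preserves colimits modulo $p$. This functor agrees with $(X^{t\T})^\wedge_p$ on compact objects, so it is the $p$-completed de-completion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
The fiber $\Sigma(-)_{h\T}$ of $(-)^{h\T}\to(-)^{t\T}$ preserves colimits, so the square is Cartesian. Let $F$ be the fiber of its bottom map, and put $X=\THH(R)\otimes_{\THH(k)}\underline{k}$. Then
\[
(X/p)\otimes_{\underline{k}}k^h\simeq\THH(R)\otimes_{\THH(k)}(k/p)^h\simeq\THH(R/p)\otimes_{\THH(k/p)}(k/p)^h .
\]
This is Borel complete by Proposition~\ref{prop:bounded}. By Lemma~\ref{lem:theta} applied to $X/p$, the $p$-completion of $F/p$ vanishes. Since $F/p$ is $p$-complete, it is zero.
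\end{proof}

\section{Comparison over $\THH(\Z)$}

In this section we apply Proposition~\ref{prop:reduction} to $B=\THH(\Z)^h/p$, and obtain Theorem~\ref{intro:B}.

\begin{theorem}\label{thm:THH}
If $R$ is a smooth $\mathbb{E}_1$-$\Z$-algebra of bounded Tor-amplitude, then the assembly map $\THH(R)^{\eta_{\THH(\Z)}}\to\THH(R)^h$ is a $p$-adic equivalence of cyclonic $\THH(\Z)^h$-modules.
\end{theorem}

Now $B$ is not bounded above, and we use finiteness instead. Call a spectrum \emph{degreewise finite} if each of its homotopy groups is finite. We need only the following part of the computation of $\THH(\Z)^{tC_p}$. It is due to B\"okstedt--Madsen for odd $p$ and to Rognes for $p=2$.

\begin{theorem}[{\cite[Thm.~5.8]{BM}, \cite[Thm.~4.7]{Rog}}]\label{thm:BMR}
The source and the target of the cyclotomic Frobenius $\THH(\Z)/p\to\THH(\Z)^{tC_p}/p$ are degreewise finite, and its cofiber $Q$ is bounded above.
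\end{theorem}

\begin{lemma}\label{lem:sums}
For every set $I$, the cyclonic spectrum $B^{\oplus I}$ is Borel complete.
\end{lemma}

\begin{proof}
We first show that $B^{hH}$ is degreewise finite for every finite $H\subseteq\T$. It is a retract of the homotopy fixed points for the Sylow $p$-subgroup, so we may take $H=C_{p^r}$ and induct on $r$. The case $r=0$ is part of Theorem~\ref{thm:BMR}. Since $B$ is bounded below, $(B^{tC_p})^{hC_{p^r}}\simeq B^{tC_{p^{r+1}}}$ by \cite[Lem.~II.4.1]{NS}. We thus have fiber sequences
\[
B^{hC_{p^r}}\to B^{tC_{p^{r+1}}}\to Q^{hC_{p^r}},\qquad
B_{hC_{p^{r+1}}}\to B^{hC_{p^{r+1}}}\to B^{tC_{p^{r+1}}}.
\]
The terms $Q^{hC_{p^r}}$ and $B_{hC_{p^{r+1}}}$ are degreewise finite, because $Q$ is bounded above, $B$ is bounded below, and both are degreewise finite. This gives the inductive step.

Let $B_m=\tau_{\le m}B$, a spectrum with $H$-action, and fix $i$. The groups $\pi_i(B_m^{hH})$ are finite, so their limit over $m$ is the finite group $\pi_i(B^{hH})$. A tower of finite groups with finite limit is pro-isomorphic to that limit. Pro-isomorphisms are preserved by $(-)^{\oplus I}$. Hence the tower
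\[
\pi_i\bigl((B_m^{\oplus I})^{hH}\bigr)=\pi_i(B_m^{hH})^{\oplus I}
\]
is pro-isomorphic to $\pi_i(B^{hH})^{\oplus I}$. The Milnor sequence now gives $(B^{\oplus I})^{hH}\simeq(B^{hH})^{\oplus I}=(B^{\oplus I})^H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:THH}]
By Lemma~\ref{lem:eta}, we have to show that $B\otimes_{\THH(\Z)}\THH(R)$ is Borel complete for every $G=C_n$. By Proposition~\ref{prop:reduction}, it suffices to treat $B\otimes_{N\Z}NR$.

As a $\Z$-module, $R$ is a finite sum of shifted abelian groups. So $R\simeq\Z\otimes\Sph^{-d}\otimes\Sigma^\infty K$ for some $d$ and some finite wedge $K$ of Moore spaces, which we take to be a finite-dimensional simplicial set. Then
\[
B\otimes_{N\Z}NR\simeq N(\Sph^{-d})\otimes B\otimes\Sigma^\infty K^{\wedge n}.
\]
The factor $N(\Sph^{-d})$ is invertible. The $G$-complex $K^{\wedge n}$ is finite-dimensional, so $B\otimes\Sigma^\infty K^{\wedge n}$ is a finite extension of shifts of objects $(G/H)_+\otimes B^{\oplus I}$. We conclude by Lemma~\ref{lem:sums} and Remark~\ref{rem:closure}.
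\end{proof}

\section{Crystalline--de Rham comparison via roots of unity}

In this section we prove Theorem~\ref{intro:C}. The formula of Lemma~\ref{lem:theta} applies to $A=\underline{\Z}$, and also to $A=\THH(\Fp)$, which receives an equivariant $\mathbb{E}_\infty$-map from $\Z$ by \cite[\S IV.4]{NS}. As in \cite{Mao}, this formula carries the lax symmetric monoidal structures in the following statement.

\begin{theorem}\label{thm:crys}
Let $p$ be any prime. For dualizable presentable stable $\Z$-linear $\infty$-categories $\cC$, there is an equivalence of $\TP(\Z)$-modules
\[
\TP^{\poly/\Fp}(\cC\otimes_\Z\Fp)^\wedge_p\simeq\HP^{\poly}(\cC/\Z)^\wedge_p ,
\]
natural and lax symmetric monoidal in $\cC$.
\end{theorem}

An $\mathbb{E}_\infty$-ring $E$ has two natural $\mathbb{E}_\infty$-maps to $E^{tC_p}$. The map $\mathrm{triv}$ comes from the trivial action. The Tate-valued Frobenius $\varphi_E$ is the Tate diagonal followed by multiplication \cite[\S IV.1]{NS}. We recall how they are related on group rings.

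\begin{lemma}[{cf.~\cite[Lem.~IV.3.1]{NS}}]\label{lem:group}
Naturally in the abelian group $\Gamma$, we have $\varphi_{\Sph[\Gamma]}\simeq\mathrm{triv}\circ[p]$ as $\mathbb{E}_\infty$-maps, where $[p]$ is induced by multiplication by $p$ on $\Gamma$.
\end{lemma}

\begin{proof}
The diagonal of a space $K$ induces a lax symmetric monoidal transformation
\[
\Sigma^\infty_+K\to(\Sigma^\infty_+K^{p})^{hC_p}\to(\Sigma^\infty_+K^{p})^{tC_p}.
\]
It agrees with the Tate diagonal, because $\Sigma^\infty_+$ is initial among lax symmetric monoidal functors from spaces to spectra \cite[Cor.~6.9]{Nik}. Take $K=\Gamma$ and compose with the sum $\Gamma^p\to\Gamma$.
\end{proof}

\begin{proposition}\label{prop:factor}
The $\mathbb{E}_\infty$-map $\varphi_\Z\colon\Z\to\Z^{tC_p}$ factors through $\Fp$.
\end{proposition}

\begin{proof}
Let $\cO=\Z[\zeta_p]$, and let $\Gamma$ be the additive group $\Z_p$, regarded as discrete. The group $U=\Fp^\times$ acts on $\cO$ as the Galois group, and on $\Gamma$ through Teichm\"uller representatives. The map
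\[
\chi\colon\Sph[\Gamma]\to\cO,\qquad\gamma\mapsto\zeta_p^\gamma,
\]
is $U$-equivariant. By naturality and Lemma~\ref{lem:group}, we have $U$-equivariant homotopies
\[
\varphi_\cO\circ\chi\simeq\chi^{tC_p}\circ\mathrm{triv}\circ[p]\simeq\mathrm{triv}\circ\chi\circ[p].
\]
Since $\zeta_p^p=1$, the map $\chi\circ[p]$ factors equivariantly through the augmentation $\Sph[\Gamma]\to\Sph$. This can be checked on $\pi_0$, as $\cO$ is discrete. So $\varphi_\cO$ factors $U$-equivariantly through the pushout $\cO\otimes_{\Sph[\Gamma]}\Sph=\cO_{h\Gamma}$.

This pushout is $\Fp$. Indeed, for the subgroup $\Z\subseteq\Gamma$ we have $\cO_{h\Z}=\cO/(\zeta_p-1)=\Fp$. The quotient $\Gamma/\Z$ acts trivially on it and is a $\Z[1/p]$-module, so it has no higher homology with coefficients in $\Fp$.

Passing to homotopy fixed points, we factor the composite
\[
\Z\xrightarrow{\varphi_\Z}\Z^{tC_p}\longrightarrow(\cO^{tC_p})^{hU}
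\]
through $\Fp$. The second map is an equivalence. To see this, note that $\pi_*\cO^{tC_p}=(\cO/p)[t^{\pm1}]$, that $|U|$ is prime to $p$, and that $(\cO/p)^U=\Fp$.
\end{proof}

\begin{remark}
The prime $2$ is the easiest case. Then $\cO=\Z$ and $U$ is trivial, so one can take $\Gamma=\Z$, and the proof amounts to $(-1)^2=1$.
\end{remark}

\begin{proposition}\label{prop:equiv}
The $\mathbb{E}_\infty$-$\THH(\Z)^{tC_p}$-algebras $\THH(\Fp)^{tC_p}$ and $\Z^{tC_p}$ in $\Spt^{B(\T/C_p)}$ are equivalent.
\end{proposition}

\begin{proof}
Identify $\T/C_p$ with $\T$. Put $Y=\THH(\Fp)^{tC_p}$ and $T=\THH(\Z)^{tC_p}$, viewed as algebras over $\THH(\Fp)$ and $\THH(\Z)$ through the cyclotomic Frobenius. We use the following computations from \cite[\S IV.4]{NS}:
\[
\pi_*\THH(\Fp)=\Fp[u],\quad\pi_*\TC^-(\Fp)=\Z_p[u,v]/(uv-p),\quad Y=\THH(\Fp)[u^{-1}],
\]
where $|u|=2=-|v|$, and $\pi_*\HH(\Fp/\Z)$ is a divided power algebra over $\Fp$ on a class of degree $2$.

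\emph{The map.} On $\mathbb{E}_\infty$-rings, $\THH$ is left adjoint to forgetting the $\T$-action, and the composite $\THH(\Z)\to T\to\Z^{tC_p}$ is adjoint to $\varphi_\Z$ \cite[\S IV.2]{NS}. So Proposition~\ref{prop:factor} gives an equivariant map of $\THH(\Z)$-algebras
\[
f\colon\THH(\Fp)\to\Z^{tC_p}.
\]
On homotopy fixed points, it induces a ring map $\Z_p[u,v]/(uv-p)\to\Z_p[t^{\pm1}]$. Since $\pi_{-2}\THH(\Fp)=0$, the element $f(v)$ vanishes in $\pi_*\Z^{tC_p}=\Fp[t^{\pm1}]$, so it is divisible by $p$. Then $f(u)f(v)=p$ forces $f(u)$ to be a unit. Hence $f$ extends to the localization, giving an equivariant map of $\THH(\Z)$-algebras $\psi\colon Y\to\Z^{tC_p}$. On homotopy groups this is a graded ring map $\Fp[u^{\pm1}]\to\Fp[t^{\pm1}]$, so $\psi$ is an equivalence.

\emph{Linearity over $T$.} The identity of $Y$ and $\psi$ induce equivariant maps of $T$-algebras
\[
Y\longleftarrow T\otimes_{\THH(\Z)}Y\longrightarrow\Z^{tC_p}.
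\]
Both are equivalences provided that $Y\to T\otimes_{\THH(\Z)}Y$ is one. Since $p=0$ in $\pi_0Y$, this can be checked modulo $p$, where it says that $Q\otimes_{\THH(\Z)}Y=0$. Now
\[
\Z\otimes_{\THH(\Z)}Y=\HH(\Fp/\Z)[u^{-1}]=0,
\]
because $u^p=0$ in the divided power algebra. So $(-)\otimes_{\THH(\Z)}Y$ kills all discrete modules, and by extensions and colimits all bounded above modules. It therefore kills $Q$, by Theorem~\ref{thm:BMR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crys}]
Keep the notation $T$, and put $M=\THH(\cC)^{\Phi C_p}\otimes_{\THH(\Z)^{\Phi C_p}}T$. We have $\THH(\cC\otimes_\Z\Fp)\simeq\THH(\cC)\otimes_{\THH(\Z)}\THH(\Fp)$. So by Lemma~\ref{lem:theta} the two sides are
\[
\bigl(M\otimes_T\THH(\Fp)^{tC_p}\bigr)^{h(\T/C_p)}\qquad\text{and}\qquad\bigl(M\otimes_T\Z^{tC_p}\bigr)^{h(\T/C_p)}.
\]
Proposition~\ref{prop:equiv} identifies them as lax symmetric monoidal functors of $\cC$ with values in modules over $T^{h(\T/C_p)}$, and hence over $\TP(\Z)$.
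\end{proof}

\end{document}
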